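\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Dz}{\mathring{D}}
\newcommand{\loc}{\mathrm{loc}}
\let\div\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Minimality of one-dimensional transition profiles in Aviles-Giga type models: an approach via sliding calibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
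\maketitle

\begin{abstract}
We consider Modica-Mortola type energies for planar vector fields with asymptotically vanishing divergence. Ignat and Moser bounded the cost of a transition layer from below by a least mass of $\R^2$-valued $1$-currents and asked whether this bound is sharp. We prove a stronger bound, using calibrations that move with the layer. It is exact for a class of potentials on which the earlier bound can vanish, so their question has a negative answer.

For the potential $|1-|y|^2|^{2\beta}$ with $0<\beta<1$, one-dimensional profiles have been conjectured to be optimal for small jumps. We prove this for $\beta>\frac12$ and disprove it for $\beta<\frac12$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $W\colon\R^2\to[0,\infty)$ be locally H\"older continuous. For $\epsilon>0$ and a vector field $u$ on the unit disc $B_1\subseteq\R^2$, set
\[
E_\epsilon(u)=\frac12\int_{B_1}\left(\epsilon|Du|^2+\frac1\epsilon W(u)\right)dx .
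\]
We study the cost of a jump between two zeroes $a^\pm$ of $W$. We choose coordinates such that $a^\pm=(a_1,\pm A)$ with $A>0$, and set $u_0(x)=a^\pm$ for $\pm x_1>0$. Following Ignat and Moser \cite{IM}, we define
\[
\E=\frac12\inf\,\liminf_{\epsilon\searrow0}E_\epsilon(u_\epsilon).
\]
The infimum is over all families $u_\epsilon\in W^{1,2}(B_1;\R^2)$ such that $u_\epsilon\to u_0$ in $L^1$ and $\epsilon^{-\tau}\|\div u_\epsilon\|_{L^s}\to0$ for some $\tau>0$ and $s>2$.

One-dimensional profiles give the upper bound
\[
\E\le\I:=\int_{[a^-,a^+]}\sqrt W\,d\Ha^1 .
\]
(Take $u_\epsilon=(a_1,v(x_1/\epsilon))$, where $v$ passes from $-A$ to $A$ with speed $(W(a_1,v)+\delta)^{1/2}$, and let $\delta\searrow0$.) The basic problem is to decide when $\E=\I$.

The main result of \cite{IM} is a lower bound. Let
\[
\M=2\inf_T\int_{\R^2}\sqrt{F^*(y,\vec T)}\,d\|T\|,
\]
where $T$ runs through the normal $\R^2$-valued $1$-currents with $T(D\xi)=\xi_1(a^+)-\xi_1(a^-)$ for all test fields $\xi$. Here $F^*(y,N)=\frac14W(y)\max\{|N|^2-2\det N,(n_{12}-n_{21})^2\}$ if $\tr N=0$, and $F^*=\infty$ otherwise. According to \cite[Theorem 3]{IM}, we have $\E\ge\M$ provided that
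\begin{equation}\label{eq:growth}
c_1|y|^{2\bar p}-1\le W(y)\le c_2(|y|^{2\bar p}+1)
\end{equation}
for some $c_1,c_2,\bar p>0$. Two questions are left open there \cite[Sections 1.4 and 6.1]{IM}.

\begin{question}\label{q:sharp}
Is $\E=\M$ for every such $W$?
\end{question}

\begin{question}\label{q:beta}
Let $W(y)=|1-|y|^2|^{2\beta}$ with $0<\beta<1$. Is $\E=\I$ for small jumps, as conjectured?
\end{question}

\subsection{Main results}

Write $\Dz\Phi=D\Phi-\frac12(\div\Phi)\,\mathrm{Id}$ for the trace free part of a Jacobian matrix. Our bound uses the following objects.

\begin{definition}\label{def:sliding}
A \emph{sliding calibration} consists of
\begin{itemize}
\item a compactly supported $\Phi\in\bigcap_{n<\infty}W^{1,n}(\R^2;\R^2)$, a bounded Borel representative $\Xi$ of $\Dz\Phi$, and a Borel function $\sigma\colon\R^2\to[-1,1]$, where $\Xi$ and $\sigma$ vanish outside a bounded set;
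\item a map $\Pi\in C^1(\R^2;\R^2)$ with bounded derivative, such that $\Pi_1(a^\pm)=0$ and $\Pi_2(a^-)\Pi_2(a^+)<0$;
\item an odd, non-decreasing Lipschitz function $P\colon\R\to\R$ with $P'=0$ outside an interval $(-L,L)$.
\end{itemize}
We require that
\begin{equation}\label{eq:ell}
\ell(t,y,M):=\tfrac12|M|^2+\tfrac12W(y)+\sigma(y)\det M-\tr\bigl((\Xi(y)-tD\Pi(y))M\bigr)\ge0
\end{equation}
whenever $|t|\le P(L)$, $y\in\R^2$, and $\tr M=0$.

A \emph{slice} is a pair $\gamma\in W^{1,2}((-L,L);\R^2)$, $M\in L^2((-L,L);\R^{2\times2})$ with $\tr M=0$ and $Me_1=\gamma'$. It is \emph{centred} if $\int_{-L}^LP'\,\Pi_2(\gamma)\,ds=0$. The \emph{value} of the sliding calibration is
\begin{equation}\label{eq:value}
\Phi_1(a^+)-\Phi_1(a^-)+\inf\int_{-L}^L\bigl(\ell(P,\gamma,M)+P'\,\Pi_1(\gamma)\bigr)\,ds,
\end{equation}
with the infimum taken over centred slices. We write $\Sl$ for the supremum of all values.
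\end{definition}

The choice $P=0$ corresponds to ordinary calibrations. In general, \eqref{eq:value} involves a one-dimensional variational problem with a single integral constraint.

\begin{theorem}\label{thm:main}
The inequality $\E\ge\Sl$ holds, with no growth condition on $W$. More precisely, $\liminf_{\epsilon\searrow0}E_\epsilon(u_\epsilon)\ge2\Sl$ whenever $u_\epsilon\to u_0$ in $L^1$ and $|\log\epsilon|\,\|\div u_\epsilon\|_{L^2}\to0$. If \eqref{eq:growth} holds, then
\[
\E\ge\Sl\ge\M .
\]
\end{theorem}

This leads to a new criterion for one-dimensional profiles.

\begin{corollary}\label{cor:convex}
Let $H\colon\R\to[0,\infty)$ be convex with $H=0$ on $(-\infty,0]$, and let $b\ne0$. Suppose that
\[
W(y)\ge H\bigl(A^2-y_2^2-b(y_1-a_1)\bigr)\quad\text{for all }y\in\R^2,
\]
with equality on $[a^-,a^+]$. Then $\E=\Sl=\I$.
\end{corollary}

It also follows that the answer to Question \ref{q:sharp} is negative, and that no inequality $\E\le C\M$ holds, even for potentials with only two zeroes.

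\begin{corollary}\label{cor:gap}
Let $a^\pm=(0,\pm1)$ and $0\le\mu\le1$, and let
\[
W(y)=(1-y_1-y_2^2)_+^2+\mu\dist(y,[a^-,a^+])^2+(|y|-4)_+^2 .
\]
This potential satisfies \eqref{eq:growth}, and for $\mu>0$ it vanishes only at $a^\pm$. We have $\E=\Sl=\frac43$, while $\M\le C\sqrt\mu$ for an absolute constant $C$.
\end{corollary}

Our last result concerns Question \ref{q:beta}.

\begin{theorem}\label{thm:beta}
Let $W(y)=|1-|y|^2|^{2\beta}$ with $0<\beta<1$, and let $a^\pm=(\sqrt{1-A^2},\pm A)$. Thus $\I=c_\beta A^{1+2\beta}$ with $c_\beta=\int_{-1}^1(1-t^2)^\beta dt$.
\begin{enumerate}
\item[(i)] If $\beta>\frac12$, then $\E=\Sl=\I$ for all sufficiently small $A$.
\item[(ii)] If $\beta<\frac12$, then $\E\le CA^{(5+2\beta)/3}$ for small $A$, so that $\E/\I\to0$ as $A\to0$. The competitors satisfy $\div u_\epsilon=0$ and $|u_\epsilon|\le1$.
\item[(iii)] For every $\beta$, we have $\M\le CA^{2+\beta}$ for small $A$, and $\M/\Sl\to0$ as $A\to0$.
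\item[(iv)] For every $\beta$, if $A=1$, then $\E=\Sl=\I$.
\end{enumerate}
\end{theorem}

By (iii), ordinary calibrations cannot prove (i). Statement (iv) was obtained in \cite[Corollary 33]{IM} for vector fields restricted by $|u_\epsilon|\le1$; here there is no restriction.

These results do not give a complete picture. We do not decide Question \ref{q:beta} for $\beta=\frac12$, we do not treat jumps of intermediate size, and we do not know whether $\E=\Sl$ for all potentials.

\subsection{Background}

For $W(y)=(1-|y|^2)^2$, the functional is that of Aviles and Giga \cite{AG}, and Jin and Kohn \cite{JK} proved $\E=\I$ with a calibration. Calibrations, or entropies, were developed further by DeSimone, Kohn, M\"uller, and Otto \cite{DKMO}. Ignat and Monteil \cite{IMo} used them to treat potentials $W=w^2$ where $w$ solves a Laplace, wave, or Tricomi equation. The bound of Ignat and Moser results from optimising over all such calibrations and passing to the dual problem.

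The potentials in Question \ref{q:beta} correspond to line energies with cost $|a^+-a^-|^{1+2\beta}$. Ambrosio, De Lellis, and Mantegazza \cite{ADM} conjectured lower semicontinuity for exponents between $1$ and $3$. Ignat and Merlet \cite{IMe} proved this for the exponent $2$, and for the whole range when the jumps are smaller than $\sqrt2$. Bochard and Monteil \cite{BM} disproved it for exponents below $1$. These results concern unit vector fields with sharp interfaces. The construction behind Theorem \ref{thm:beta}(ii) resembles that of \cite{BM} in its use of vortex fans, but it depends on diffuse bands in which $|u|<1$.

Combining a shift with a weighted Poincar\'e inequality is an idea from the stability theory of shocks; see Leger \cite{Leger} for shifts and Kang and Vasseur \cite{KV} for the combination. Here $x_2$ takes the role of time, and the shift is selected by a maximisation rather than a differential equation.

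\subsection{Strategy for the proofs and organisation of the paper}

We use the vector field $\Phi(u)-P((x_1-h)/\epsilon)\,\Pi(u)$, where the shift $h=h(x_2)$ follows the layer. Differentiating in $x_2$ would normally produce a term containing $h'$, which the energy does not control. We choose $h$ to maximise the flux of $P\,\Pi(u)$ through each horizontal line. Then this term disappears and the slice around $h$ is centred. This proves Theorem \ref{thm:main} in Section \ref{sct:bound}.

In Section \ref{sct:slice} we observe that the derivative of a convex potential along the optimal profile is a weight for which a sharp Poincar\'e inequality holds. Centring supplies exactly the orthogonality that this inequality requires, and the two corollaries follow.

Section \ref{sct:examples} contains the proof of Theorem \ref{thm:beta}. The main difficulty is that the zero set of $W$ is now a circle rather than a parabola. A centred slice can stay at the point opposite to the jump at no cost, and we modify $\Pi$ by an entropy to neutralise such slices.

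\subsection{Notation}

We write $|M|$ for the Frobenius norm and $\|M\|$ for the operator norm of a matrix. The letters $c,C$ denote positive constants that may change from line to line.

We call the maps $y\mapsto by+y_0$, with $b\in\R$ and $y_0\in\R^2$, \emph{trivial fields}. Subtracting one from $\Phi$ changes neither $\Dz\Phi$ nor $\Phi_1(a^+)-\Phi_1(a^-)$. Korn's inequality in $L^4$, applied to $\Phi^\perp$, and Morrey's inequality give the following. If $U$ is a bounded, connected Lipschitz domain and $\Phi\in W^{1,4}(U;\R^2)$, then there is a trivial field $\Lambda$ with
\begin{equation}\label{eq:Korn}
\sup_U|\Phi-\Lambda|\le C_U\|\Dz\Phi\|_{L^\infty(U)} .
\end{equation}
The constant $C_U$ scales linearly under dilations of $U$.

\section{Lower bounds from sliding calibrations}\label{sct:bound}

\subsection{Comparison with ordinary calibrations}

An \emph{ordinary calibration} is a map $\Phi\in\bigcap_{n<\infty}W^{1,n}_\loc(\R^2;\R^2)$ with $\|\Dz\Phi\|\le\sqrt W$ almost everywhere. This is the condition $f(D\Phi)\le W$ of \cite{IM}. The only fact about currents that we need is the following.

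\begin{theorem}[{\cite[Theorem 26]{IM}}]\label{thm:dual}
For every continuous $W\ge0$ there is an ordinary calibration $\Phi$ with $\Phi_1(a^+)-\Phi_1(a^-)\ge\M$.
\end{theorem}

\begin{lemma}\label{lem:ordinary}
If \eqref{eq:growth} holds, then $\Sl\ge\Phi_1(a^+)-\Phi_1(a^-)$ for every ordinary calibration $\Phi$.
\end{lemma}

\begin{proof}
For large $R$, we have $\sup W\le C\inf W$ on the annulus $U_R=\{R<|y|<2R\}$. By \eqref{eq:Korn}, there is a trivial field $\Lambda_R$ with $|\Phi-\Lambda_R|\le CR\sqrt W$ on $U_R$. Multiply $\Phi-\Lambda_R$ by a standard cut-off function that equals $1$ on $B_R$ and is supported in $B_{2R}$. The result $\Phi^R$ satisfies
\[
\|\Dz\Phi^R\|\le(1+C\mathbf 1_{U_R})\sqrt W .
\]
Average these maps over $N$ disjoint annuli and divide by $1+C/N$. We obtain a compactly supported ordinary calibration, and $\Phi_1(a^+)-\Phi_1(a^-)$ has only been divided by $1+C/N$. As $N$ is arbitrary, we may assume that $\Phi$ has compact support.

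Choose $\Xi$ with $\|\Xi\|\le\sqrt W$ everywhere and $\Xi=0$ off the support of $\Phi$. The next step is a version of \cite[Lemma 8]{IM}. Let $J$ be the rotation by $\pi/2$. Write $\Xi=\Sigma+\theta J$ and, for a trace free matrix, $M=S+\omega J$, with $\Sigma$ and $S$ symmetric. Put $\lambda=|\Sigma|/\sqrt2$ and $\mu=|\theta|$, so that $\|\Xi\|=\lambda+\mu$. Define $\sigma=(\mu-\lambda)/(\mu+\lambda)$ where $\Xi\neq0$, and $\sigma=0$ elsewhere. Where $\Xi\ne0$, Young's inequality gives
\begin{align*}
\tr(\Xi M)\le\sqrt2\lambda|S|+2\mu|\omega|
&\le\frac{\lambda|S|^2+2\mu\omega^2}{\lambda+\mu}+\frac{(\lambda+\mu)^2}2\\
&=\tfrac12|M|^2+\sigma\det M+\tfrac12\|\Xi\|^2 .
\end{align*}
Thus \eqref{eq:ell} holds with $P=0$ and $\Pi(y)=(y_1-a_1,y_2)$. The infimum in \eqref{eq:value} is then non-negative.
\end{proof}

\subsection{Regularisation}\label{sct:reg}

For the rest of this section, fix a sliding calibration for which the infimum in \eqref{eq:value}, denoted by $m$, is not $-\infty$. It is not $+\infty$ either, because a constant at a zero of $\Pi_2$ gives a centred slice. Fix $u_\epsilon$ as in Theorem \ref{thm:main}, and pass to a sequence $\epsilon\searrow0$ that realises the lower limit of the energy. We may assume that this limit is finite. Then $\|Du_\epsilon\|_{L^2}\le C\epsilon^{-1/2}$.

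Since $\Phi$ need not be differentiable, we average over small translations of $u_\epsilon$. Let $K$ be a closed disc outside which $\Phi$, $\Xi$, and $\sigma$ vanish. Let $\zeta\in C_0^\infty(\R^2;[0,1])$ equal $1$ within distance $2$ of $K$. For $|\xi|\le\delta:=\epsilon^N$, set
\[
u^\xi=u_\epsilon+\zeta(u_\epsilon)\xi .
\]
Then $|Du^\xi-Du_\epsilon|\le C\delta|Du_\epsilon|$ and $W(u^\xi)\le W(u_\epsilon)+C\delta^\vartheta$, where $\vartheta\in(0,1]$ is a local H\"older exponent of $W$. We take $N=2/\vartheta$. Uniformly in $\xi$, we then have
\begin{equation}\label{eq:translate}
E_\epsilon(u^\xi)\le E_\epsilon(u_\epsilon)+o(1),\qquad \|u^\xi-u_0\|_{L^1}+\|\div u^\xi\|_{L^2}=o(1).
\end{equation}
Wherever $u^\xi$ or $u_\epsilon+\xi$ lies in $K$, the two agree and $Du^\xi=Du_\epsilon$.

Approximating $\Phi$ in $W^{1,2}$ and using Fubini's theorem, we see that for almost every $\xi$, the map $\Phi(u^\xi)=\Phi(u_\epsilon+\xi)$ lies in $W^{1,1}$ and obeys the chain rule, and that $\Xi(u^\xi)=\Dz\Phi(u^\xi)$ almost everywhere. Let $\langle\cdot\rangle$ denote the average over $\xi$ against a standard mollifier supported in $B_\delta$. Put $\alpha=|\div\Phi|$ and
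\[
\mathcal R(u)=|\div u|\,\bigl(1+\epsilon|Du|+\alpha(u)\bigr).
\]

\begin{lemma}\label{lem:errors}
For every $\eta\in C_0^\infty(B_1)$, as $\epsilon\searrow0$,
\[
\Bigl\langle\int_{B_1}\mathcal R(u^\xi)\,dx\Bigr\rangle\to0
\quad\text{and}\quad
\Bigl\langle\epsilon\int_{B_1}\eta\,\sigma(u^\xi)\det Du^\xi\,dx\Bigr\rangle\to0 .
\]
\end{lemma}

\begin{proof}
The function $\div\Phi$ is obtained from the bounded, compactly supported field $\Dz\Phi$ by a Calder\'on-Zygmund operator (the Beurling transform). Its norm on $L^n$ is at most $Cn$ for $n\ge2$ \cite[Chapter II]{Stein}, so $\|\alpha\|_{L^n}\le Cn$. H\"older's inequality with $n=|\log\epsilon|$ gives
\[
\langle\alpha(u_\epsilon+\xi)\rangle\le Cn\delta^{-2/n}\le C|\log\epsilon| .
\]
Since $\alpha(u^\xi)|\div u^\xi|=\alpha(u_\epsilon+\xi)|\div u_\epsilon|$, the average integral of this term tends to $0$. The other terms of $\mathcal R$ are covered by \eqref{eq:translate}.

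For the second limit, let $\omega(y)=\int_{-\infty}^{y_1}\langle\sigma((t,y_2)+\xi)\rangle\,dt$. This function is smooth, Lipschitz, and bounded independently of $\epsilon$. We have
\[
\langle\sigma(u^\xi)\det Du^\xi\rangle=\det D\bigl(\omega(u_\epsilon),(u_\epsilon)_2\bigr).
\]
After an integration by parts, the expression in question is bounded by $C\epsilon\|Du_\epsilon\|_{L^1}$, which tends to $0$.
\end{proof}

\subsection{The shift}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality $\Sl\ge\M$ follows from Theorem \ref{thm:dual} and Lemma \ref{lem:ordinary}. It remains to bound the energy by twice the value of our sliding calibration. We assume that $\Pi_2(a^-)<0<\Pi_2(a^+)$. In the other case, the maximum below is replaced by a minimum.

Let $0<d<\frac14$ and $Y=(-1+2d,1-2d)$, so that $(-2d,2d)\times Y\subseteq B_1$. Choose $\eta_1\in C_0^\infty((-2d,2d);[0,1])$ with $\eta_1=1$ on $[-d,d]$, and $\eta_2\in C_0^\infty(Y;[0,1])$. Set $\eta(x)=\eta_1(x_1)\eta_2(x_2)$. Let $\epsilon L<d/2$. Fix $\xi$ for which the chain rule holds, and write $u=u^\xi$ and
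\[
n(x_2)=\int_{-2d}^{2d}|u-u_0|\,dx_1 .
\]
All constants below are independent of $\epsilon$ and $\xi$.

\emph{Step 1: the choice of $h$.} By Fubini's theorem, there is $b\in(d/4,d/2)$ such that
\begin{equation}\label{eq:b}
\sum_\pm\int_Y\int\frac1\epsilon P'\Bigl(\frac{x_1\pm b}\epsilon\Bigr)|u-u_0|\,dx_1\,dx_2\le C\|u-u_0\|_{L^1}.
\end{equation}
Define
\[
G(h,x_2)=\int\eta_1P\Bigl(\frac{x_1-h}\epsilon\Bigr)\Pi_2(u)\,dx_1,\qquad V(x_2)=\max_{|h|\le b}G(h,x_2),
\]
and let $h=h(x_2)$ be any maximiser. If $P=0$, take $h=0$. Let $G_0(h)$ be the same integral with $u_0$ in place of $u$. Then $|G-G_0|\le Cn(x_2)$.

If $P\ne0$, the signs of $\Pi_2(a^\pm)$ imply that $G_0(0)-G_0(\pm b)\ge c$ for small $\epsilon$. Hence $|h(x_2)|<b$ unless $n(x_2)\ge c$, and the latter happens only on a set $Y'$ of measure at most $C\|u-u_0\|_{L^1}$. When $|h|<b$, we have $\partial_hG=0$, that is,
\begin{equation}\label{eq:centred}
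\int P'\Bigl(\frac{x_1-h}\epsilon\Bigr)\Pi_2(u)\,dx_1=0 .
\end{equation}

The map $x_2\mapsto\Pi_2(u(\cdot,x_2))$ belongs to $W^{1,2}(Y;L^2(-2d,2d))$. Therefore $V$ is absolutely continuous, and at almost every $x_2$, the function $V$ and all the functions $G(h,\cdot)$ are differentiable. For a maximiser $h$ at such a point, $V-G(h,\cdot)$ has a minimum there. Thus
\begin{equation}\label{eq:envelope}
V'(x_2)=\int\eta_1P\Bigl(\frac{x_1-h}\epsilon\Bigr)\partial_2\bigl(\Pi_2(u)\bigr)\,dx_1 .
\end{equation}
No regularity or measurability of $h(x_2)$ is needed, since $h$ will not appear in the inequality that we integrate.

\emph{Step 2: the estimate on a line.} The matrix $M=\epsilon(Du-(\div u)\,e_2\otimes e_2)$ is trace free, with first column $\epsilon\partial_1u$. For almost every $x_2$, the restrictions of $u$ and $M$ to the points $(h+\epsilon s,x_2)$, $|s|<L$, form a slice $(\gamma,M)$. Set
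\[
Z=\frac\epsilon2|Du|^2+\frac1{2\epsilon}W(u)+\epsilon\sigma(u)\det Du-\div\bigl(\Phi(u)\bigr)+C\mathcal R(u).
\]
For a suitable $C$, the chain rule gives
\[
0\le\frac1\epsilon\ell(P,u,M)\le Z+P\div\bigl(\Pi(u)\bigr),
\]
where $P$ is evaluated at $(x_1-h)/\epsilon$. We multiply by $\eta_1$ and integrate in $x_1$. We use \eqref{eq:envelope} for the $x_2$-derivative of $\Pi_2(u)$ and integrate the $x_1$-derivative of $\Pi_1(u)$ by parts. As $\Pi_1(u_0)=0$, the term containing $\eta_1'$ is at most $Cn(x_2)$. We obtain
\[
\int\eta_1Z\,dx_1+V'(x_2)+Cn(x_2)\ge\int_{-L}^L\bigl(\ell(P,\gamma,M)+P'\,\Pi_1(\gamma)\bigr)\,ds .
\]
For $|h|<b$, the slice is centred by \eqref{eq:centred}, so the right-hand side is at least $m$. For $h=\pm b$, we have $x_2\in Y'$, and the right-hand side is at least
\[
-C\int\frac1\epsilon P'\Bigl(\frac{x_1\mp b}\epsilon\Bigr)|u-u_0|\,dx_1 .
\]

\emph{Step 3: integration in $x_2$.} We have
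\[
\int\eta_2V'\,dx_2=-\int\eta_2'\Bigl(V-\max_{|h|\le b}G_0\Bigr)dx_2=O(\|u-u_0\|_{L^1}).
\]
Together with \eqref{eq:b} and the bound on the measure of $Y'$, Step 2 now yields
\[
\int\eta Z\,dx\ge m\int\eta_2\,dx_2-C\|u-u_0\|_{L^1}.
\]
Since $\Phi$ is bounded and uniformly continuous, we also have, uniformly in $\xi$,
\[
\int\eta\div\bigl(\Phi(u)\bigr)dx=-\int\nabla\eta\cdot\Phi(u)\,dx\to\bigl(\Phi_1(a^+)-\Phi_1(a^-)\bigr)\int\eta_2\,dx_2 .
\]
We average over $\xi$ and use \eqref{eq:translate} and Lemma \ref{lem:errors} to conclude that
\[
\liminf_{\epsilon\searrow0}E_\epsilon(u_\epsilon)\ge\bigl(\Phi_1(a^+)-\Phi_1(a^-)+m\bigr)\int\eta_2\,dx_2 .
\]
Finally, $d$ and $\eta_2$ can be chosen such that $\int\eta_2$ is arbitrarily close to $2$.
\end{proof}

\section{The problem on a slice}\label{sct:slice}

\subsection{A weighted Poincar\'e inequality}\label{sct:poincare}

Let $H$ be convex, zero on $(-\infty,0]$, and positive on $(0,\infty)$, with a $C^1$ restriction to $[0,\infty)$. Suppose that
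\[
L=\int_0^A\frac{dv}{\sqrt{H(A^2-v^2)}}<\infty .
\]
Let $g\colon[-L,L]\to[-A,A]$ be the odd, increasing solution of $g'=\sqrt{H(A^2-g^2)}$, and define the weight
\[
p=H'(A^2-g^2).
\]
It is even, bounded, and positive in $(-L,L)$. We have $g''=-pg$ and $g'(\pm L)=0$. In particular,
\begin{equation}\label{eq:profile}
\int pg^2=\int(g')^2=\int_{-A}^A\sqrt{H(A^2-v^2)}\,dv .
\end{equation}
Unmarked integrals, norms, and distances now refer to $(-L,L)$ and $L^2(-L,L)$.

\begin{lemma}\label{lem:poincare}
Let $v\in W^{1,2}(-L,L)$.
\begin{enumerate}
\item[(a)] $\int p\,(v-v(0))^2\le\int(v')^2$.
\item[(b)] If $\int pv=0$, then $\int\bigl((v')^2-pv^2\bigr)\ge c\dist(v,\R g)^2$.
\item[(c)] $\int\bigl(2(v')^2-pv^2\bigr)\ge c\|v\|^2-C\dist(v,\R g^2)^2$.
\end{enumerate}
The constants depend only on $H$ and $A$.
\end{lemma}

\begin{proof}
For $\psi=v-v(0)$, we have
\[
(\psi')^2-p\psi^2=(\psi'-\psi g'/g)^2+(\psi^2g'/g)'
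\]
away from $0$. The function $\psi^2g'/g$ vanishes at $\pm L$ and tends to $0$ at $0$, because $\psi(s)^2=o(|s|)$. This proves (a). Equality holds only if $\psi$ is a multiple of $g$ on each half of the interval.

If $\int pv=0$, then $\int p\psi^2=\int pv^2+v(0)^2\int p$. Hence the quadratic form in (b) is non-negative on this subspace and vanishes exactly on $\R g$. In particular, it does not change when a multiple of $g$ is subtracted from $v$. If (b) failed, we could find $v_j\perp g$ in the subspace, with $\|v_j\|=1$, along which the form tends to $0$. This sequence is bounded in $W^{1,2}$. A weak limit would be a unit vector in $\R g$ orthogonal to $g$, which is impossible.

If (c) failed, there would be $v_j$ with $\|v_j\|=1$ and
\[
\int\bigl(2(v_j')^2-pv_j^2\bigr)+j\dist(v_j,\R g^2)^2\le1/j .
\]
A weak limit in $W^{1,2}$ would be a non-zero multiple of $g^2$ on which the form is non-positive. But $g(0)=0$, so (a) shows that the form is at least $\int pg^4>0$ at $g^2$.
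\end{proof}

\subsection{Proofs of Corollaries \ref{cor:convex} and \ref{cor:gap}}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Since $\Sl\le\E\le\I$, it suffices to prove $\Sl\ge\I$. Suppose first that $H$ is as in Section \ref{sct:poincare}. Take
\[
\Phi=0,\qquad\Xi=0,\qquad\sigma=0,\qquad\Pi(y)=b\,(y_1-a_1,y_2),\qquad P'=p/2\ \text{ on }(-L,L).
\]
As $D\Pi$ is a multiple of the identity, $\ell=\frac12|M|^2+\frac12W\ge0$. Consider a centred slice $\gamma=(a_1+z,v)$, so that $\int pv=0$. By convexity,
\[
W(\gamma)\ge H(A^2-v^2-bz)\ge H(A^2-g^2)+p\,(g^2-v^2-bz).
\]
The term $2P'\Pi_1(\gamma)=bpz$ cancels the last summand. Hence
\[
2\int\bigl(\ell+P'\Pi_1(\gamma)\bigr)\ge\int\bigl((v')^2-pv^2\bigr)+\int\bigl((g')^2+pg^2\bigr).
\]
Lemma \ref{lem:poincare}(b) and \eqref{eq:profile} give
\begin{equation}\label{eq:S-H}
\Sl\ge\int_{-A}^A\sqrt{H(A^2-v^2)}\,dv .
\end{equation}

For general $H$, we may assume that $H(A^2)>0$, as $\Sl\ge0$ always. Given a small $\delta>0$, a shifted mollification yields a smooth, convex, non-negative $\tilde H\le H$ with $\tilde H\ge H-\delta$ on $[0,A^2]$. Let $q_\delta\in(0,A^2)$ satisfy $\tilde H(q_\delta)=\delta$, and set
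\[
\hat H(t)=(\tilde H(t+q_\delta)-\delta)_+,\qquad\hat A^2=A^2-q_\delta .
\]
Since $\hat H'(0+)>0$, the pair $(\hat H,\hat A)$ satisfies the assumptions of Section \ref{sct:poincare}. Moreover, $W(y)\ge\hat H(\hat A^2-y_2^2-b(y_1-a_1))$. The argument above uses only this inequality, so it proves \eqref{eq:S-H} for $(\hat H,\hat A)$. Letting $\delta\searrow0$, we obtain \eqref{eq:S-H} for $(H,A)$, and its right-hand side is $\I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Condition \eqref{eq:growth} holds with $\bar p=1$, and the zero set is evident. Corollary \ref{cor:convex} with $H(t)=t_+^2$ and $b=1$ gives $\E=\Sl=\int_{-1}^1(1-t^2)\,dt=\frac43$.

The connected Lipschitz domain $U=\{1-y_2^2<y_1<2,\ |y_2|<2\}$ lies in $B_4$ and has $a^\pm$ in its closure, and $W\le C\mu$ on $U$. By \eqref{eq:Korn}, every ordinary calibration satisfies $\Phi_1(a^+)-\Phi_1(a^-)\le C\sqrt\mu$. Now apply Theorem \ref{thm:dual}.
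\end{proof}

\section{Variants of the Aviles-Giga functional}\label{sct:examples}

In this section, $a_1=\sqrt{1-A^2}$ and $q=1-|y|^2$. Constants may depend on $\beta$ but not on $A$.

\subsection{Small jumps for $\beta>\frac12$}

Theorem \ref{thm:beta}(i) is a consequence of Theorem \ref{thm:main} and the following estimate.

\begin{proposition}\label{prp:small}
Let $\frac12<\beta<1$ and $W\ge\min\{|q|^{2\beta},1\}$. Then $\Sl\ge c_\beta A^{1+2\beta}$ for all sufficiently small $A$.
\end{proposition}

We first construct $\Pi$. It is a perturbation of the identity, modelled on the entropies $\xi\mathbf 1_{\{y\cdot\xi>0\}}$ of \cite{DKMO} with $\xi=-e_1$. Choose $\lambda\in C_0^\infty((-\frac14,\frac14))$ with $\lambda\ge0$ and $\int_0^\infty\lambda(t^2)\,dt=5$. Choose a smooth function $\varphi$, bounded together with its derivative, with $\varphi(t)=t$ for $|t|\le2$. Define
\[
k(r)=\varphi(r)+\int_r^\infty\lambda(t^2)\,dt,\qquad f(v)=v-\int_0^v\lambda(1-t^2)\,dt .
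\]
Then $k$ is bounded, and $(k(y_1),f(y_2))=y$ for $|y-e_1|\le\frac14$.

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item[(a)] $|k'(y_1)-f'(y_2)|\le C\min\{|q|,1\}$ for all $y\in\R^2$.
\item[(b)] If $(r,v)\in S^1$, then $k(r)\ge|r|+|f(v)-v|$.
\item[(c)] If $(r,v)\in S^1$ with $f(v)=0$ and $k(r)\le1$, then $(r,v)=e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference in (a) is bounded. For $|y_1|\le2$ it equals $\lambda(1-y_2^2)-\lambda(y_1^2)$, and the two arguments differ by $q$. For $|y_1|>2$ we have $|q|>1$. This proves (a).

Let $K(r)=\int_r^\infty\lambda(t^2)\,dt$. On $S^1$, a substitution gives
\[
|f(v)-v|=\int_{|r|}^1\lambda(t^2)\frac t{\sqrt{1-t^2}}\,dt\le\tfrac35K(|r|),
\]
since $t\le\frac12$ where the integrand is non-zero. This proves (b) for $r\ge0$. For $r<0$, we have $k(r)\ge4$, while $|r|+|f(v)-v|\le1+3$.

In the situation of (c), statement (b) gives $|r|+|v|\le1$, so $r\in\{-1,0,1\}$. As $k(0)=5$ and $k(-1)=9$, only $r=1$ remains.
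\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:small}]
Let $L$, $g$, and $p$ be as in Section \ref{sct:poincare} for $H(t)=t_+^{2\beta}$ and amplitude $1$. Here $L<\infty$ because $\beta<1$. Thus
\[
g'=(1-g^2)^\beta,\qquad p=2\beta(1-g^2)^{2\beta-1},\qquad\int pg^2=\int(g')^2=c_\beta .
\]
Set $\kappa=A^{2\beta-1}$, which tends to $0$ with $A$. Take $\Phi=0$, $\Xi=0$, $\sigma=0$, and
\[
\Pi(y)=(k(y_1)-a_1,f(y_2)),\qquad P'(s)=a_1\kappa^2p(\kappa s)\quad\text{for }|s|<L/\kappa .
\]
Then $|P|\le C\kappa$. For trace free $M$, we have $\tr(D\Pi\,M)=(k'(y_1)-f'(y_2))M_{11}$. By Lemma \ref{lem:entropy}(a), this is at most $C\sqrt W|M|$ in modulus. Hence
\[
2\ell\ge(1-C\kappa)(|M|^2+W),
\]
and $2\ell=|M|^2+W$ for $|y-e_1|\le\frac14$. For small $A$, we therefore have a sliding calibration.

We rescale slices to the interval $(-L,L)$ and write $\gamma=(r,v)$. The centring condition becomes $\int pf(v)=0$. Note that $|M|^2\ge M_{21}^2+2M_{11}^2$, and set
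\[
J(\gamma)=\int\bigl((v')^2+2(r')^2+\kappa^{-2}W(\gamma)\bigr).
\]
As $\kappa A^2=A^{1+2\beta}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\theta J(\gamma)+2a_1\int p\,(k(r)-a_1)\ge2c_\beta A^2
\end{equation}
for centred slices. Here we may take $\theta=1$ if $|\gamma-e_1|\le\frac14$ everywhere, and $\theta=1-C\kappa$ in general. We distinguish two cases by means of a small constant $\delta\le\frac14$, which is fixed in the first case, independently of $A$.

\emph{Case 1: $|\gamma-e_1|\le\delta$ everywhere.} We assume $A\le\delta$. Now $\theta=1$, $k(r)=r$, and $\int pv=0$. Put $z=r-a_1$, so that $|z|\le2\delta$. Let $q=1-|\gamma|^2$ and $q_0=A^2(1-g^2)$. Then
\begin{equation}\label{eq:q}
q-q_0=A^2g^2-v^2-2a_1z-z^2 .
\end{equation}
On $[-1,1]$, the second derivative of $|t|^{2\beta}$ is at least $2\beta(2\beta-1)>0$. Therefore,
\[
\kappa^{-2}W(\gamma)\ge A^2(g')^2+p\,(q-q_0)+c\kappa^{-2}(q-q_0)^2 .
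\]
Let $X$ be the left-hand side of \eqref{eq:goal} minus the right-hand side. Inserting \eqref{eq:q}, we find that the terms linear in $z$ cancel, and
\[
X\ge\int\bigl((v')^2-pv^2\bigr)+\int\bigl(2(z')^2-pz^2\bigr)+c\kappa^{-2}\|q-q_0\|^2 .
\]
Let $tg$ be the $L^2$-projection of $v$ onto $\R g$. Then $|t|\le C\delta$. By \eqref{eq:q},
\[
2a_1z-(A^2-t^2)g^2=-(v-tg)(v+tg)-z^2-(q-q_0),
\]
and so
\[
\dist(z,\R g^2)\le C\bigl(\delta\|v-tg\|+\delta\|z\|+\|q-q_0\|\bigr).
\]
Parts (b) and (c) of Lemma \ref{lem:poincare} now give
\[
X\ge(c-C\delta^2)\bigl(\|v-tg\|^2+\|z\|^2\bigr)+(c\kappa^{-2}-C)\|q-q_0\|^2 .
\]
We fix $\delta$ with $C\delta^2\le c$. Then $X\ge0$ for small $A$.

\emph{Case 2: $|\gamma-e_1|>\delta$ somewhere.} Suppose that \eqref{eq:goal} fails for centred slices $\gamma_j$ of this kind along a sequence $A_j\to0$. Since $k$ is bounded, $J(\gamma_j)$ is bounded. Hence $\gamma_j'$ is bounded in $L^2$ and $\int W(\gamma_j)\to0$, which implies that $\gamma_j$ is bounded in $W^{1,2}$. A subsequence converges weakly and uniformly to a curve $\gamma=(r,v)$ in $S^1$. This curve is not identically $e_1$, and it satisfies $\int pf(v)=0$ and
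\begin{equation}\label{eq:limit}
\int|\gamma'|^2+\int(r')^2+2\int p\,(k(r)-1)\le0 .
\end{equation}
Let a bar denote the mean with respect to $p$. As $\overline{f(v)}=0$, Lemma \ref{lem:entropy}(b) gives
\[
|\bar\gamma|\le|\bar r|+|\bar v|\le\overline{|r|+|v-f(v)|}\le\overline{k(r)} .
\]
Applying Lemma \ref{lem:poincare}(a) to both components and using $|\gamma|=1$, we obtain
\[
\int|\gamma'|^2\ge\int p\,|\gamma-\gamma(0)|^2=2\bigl(1-\bar\gamma\cdot\gamma(0)\bigr)\int p\ge2\int p\,(1-k(r)).
\]
By \eqref{eq:limit}, the function $r$ is constant. Then $\gamma$ is constant as well, being a continuous curve in $S^1$. It follows that $f(v)=0$ and $k(r)\le1$. Lemma \ref{lem:entropy}(c) gives $\gamma=e_1$, a contradiction.
\end{proof}

\subsection{A microstructure for $\beta<\frac12$}

The construction opens the jump into a vortex fan and periodically closes it again across a thin band.

\begin{proof}[Proof of Theorem \ref{thm:beta}(ii)]
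Let $A$ be small. For $x_2>0$, define
\[
\phi(x)=\begin{cases}|x|&\text{if }|x_1|\le A|x|,\\ A|x_1|+a_1x_2&\text{otherwise.}\end{cases}
\]
This function is locally $C^{1,1}$ and satisfies $|\nabla\phi|=1$, $|\partial_1\phi|\le A$, $a_1\le\partial_2\phi\le1$, and $|D^2\phi|\le1/x_2$. Set
\[
Q=A^{2/3},\qquad t=Q^{1-\beta},\qquad T=Qt/A^2=A^{-(2+2\beta)/3},
\]
so that $t<T$. On the band $2T\le x_2\le2T+t$, let
\[
\Delta(x)=\phi(x)-\phi(x-Te_2)-a_1T .
\]
Then $0\le\Delta\le A^2T=Qt$, while $|\nabla\Delta|\le CA$ and $|D^2\Delta|\le2/T$. Moreover, $\Delta=0$ for $|x_1|\ge6AT$.

Choose a smooth, non-decreasing function $\chi$ that equals $0$ near $0$ and $1$ near $1$. Define $\psi=\phi$ for $T+t\le x_2\le2T$, and $\psi=\phi-\chi((x_2-2T)/t)\Delta$ on the band. Extend it by $\psi(x+Te_2)=\psi(x)+a_1T$. The result is of class $C^{1,1}$ and equals $A|x_1|+a_1x_2$ for $|x_1|\ge6AT$.

Outside the band and its translates, $|\nabla\psi|=1$. On the band,
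\[
\nabla\psi=(1-\chi)\nabla\phi(x)+\chi\nabla\phi(x-Te_2)-t^{-1}\chi'\Delta\,e_2 .
\]
The first two terms form a vector of length at most $1$ whose second component is at least $a_1$. The last term lowers that component by at most $CQ$. Hence $0\le1-|\nabla\psi|^2\le CQ$. Furthermore, on the band,
\[
|D^2\psi|\le C\Bigl(\frac1T+\frac At+\frac Qt\Bigr)\le CQ^\beta .
\]
In one period, the fan has area at most $CAT^2$ and the relevant part of the band has area at most $CATt$. The integral of $|D^2\psi|^2+|1-|\nabla\psi|^2|^{2\beta}$ over one period, divided by $T$, is therefore at most
\[
C\Bigl(\frac AT+AtQ^{2\beta}\Bigr)\le CA^{(5+2\beta)/3}.
\]
The fields $u_\epsilon(x)=(\partial_2\psi,\partial_1\psi)(x_1/\epsilon,-x_2/\epsilon)$ are divergence free, satisfy $|u_\epsilon|\le1$, and converge to $u_0$ in $L^1$. They give the stated bound on $\E$. Finally, $(5+2\beta)/3>1+2\beta$ precisely when $\beta<\frac12$.
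\end{proof}

\subsection{Ordinary calibrations for small and for antipodal jumps}

\begin{proof}[Proof of Theorem \ref{thm:beta}(iii)]
Let $\Phi$ be an ordinary calibration. On the disc of radius $3A$ around $e_1$, we have $\sqrt W\le CA^\beta$. By \eqref{eq:Korn}, after subtracting a trivial field, we may assume that $|\Phi|\le CA^{1+\beta}$ there.

Let $e=(\cos\theta,\sin\theta)$. For almost every $t$,
\[
\frac d{d\theta}\bigl(\Phi(te)\cdot e\bigr)=\Phi(te)\cdot e^\perp+t\,e\cdot\Dz\Phi(te)\,e^\perp ,
\]
and the last term is at most $t|1-t^2|^\beta$ in modulus. We integrate over $|\theta|\le\arcsin A$ and let $t\to1$. This gives
\[
\bigl|a_1\bigl(\Phi_1(a^+)-\Phi_1(a^-)\bigr)+A\bigl(\Phi_2(a^+)+\Phi_2(a^-)\bigr)\bigr|\le CA^{2+\beta}.
\]
Hence $\Phi_1(a^+)-\Phi_1(a^-)\le CA^{2+\beta}$, and Theorem \ref{thm:dual} implies that $\M\le CA^{2+\beta}$.

Now choose $\beta'$ with $\max\{\beta,\frac12\}<\beta'<\frac{1+\beta}2$. Then $W\ge\min\{|q|^{2\beta'},1\}$, so Proposition \ref{prp:small} gives $\Sl\ge c_{\beta'}A^{1+2\beta'}$ for small $A$. As $1+2\beta'<2+\beta$, it follows that $\M/\Sl\to0$.
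\end{proof}

For $A=1$, an explicit ordinary calibration suffices. It has the form associated with the wave equation in \cite{IMo}, but its trace free Jacobian attains the bound $\sqrt W$ only where it must, rather than everywhere.

\begin{proof}[Proof of Theorem \ref{thm:beta}(iv)]
The function $\chi(t)=|t|^\beta\sign t$ satisfies
\[
|\chi(s)+\chi(t)|\le2^{1-\beta}|s+t|^\beta .
\]
This follows from concavity if $s$ and $t$ have the same sign, and from subadditivity otherwise. Let $\Gamma$ be a primitive of $\frac12\chi(1-t^2)$, and define
\[
\Phi(y)=\bigl(\Gamma(y_1+y_2)-\Gamma(y_1-y_2),\ \Gamma(y_1+y_2)+\Gamma(y_1-y_2)\bigr).
\]
Then $\Dz\Phi=w\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ with
\[
w(y)=\tfrac12\chi\bigl(1-(y_1+y_2)^2\bigr)+\tfrac12\chi\bigl(1-(y_1-y_2)^2\bigr).
\]
The two arguments of $\chi$ add up to $2q$. Hence $|w|\le|q|^\beta$ in all of $\R^2$, and $\Phi$ is an ordinary calibration. On $[a^-,a^+]$, we have $\partial_2\Phi_1=w=(1-y_2^2)^\beta$, so $\Phi_1(a^+)-\Phi_1(a^-)=\I$. Lemma \ref{lem:ordinary} and Theorem \ref{thm:main} complete the proof.
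\end{proof}

\end{document}
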